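\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Arbitrary multiplicative functions and nilsequences]{Optimal discorrelation of arbitrary multiplicative functions with nilsequences, with applications to automorphic $L$-functions}
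\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the correlation of an arbitrary multiplicative function with a polynomial nilsequence on $[N]$ in terms of its distribution in long progressions and the sum of its $O(N/\log N)$ largest absolute values. No growth condition is imposed on the function, and no rationality condition on the nilmanifold. As a consequence, the mean square conditions in a theorem of He and Wang can be replaced by $L^r$ conditions for any $r>1$, and the Lipschitz norm in their bound by its double logarithm. Both improvements are optimal, as is our dependence on the modulus of the $W$-trick. For bounded functions we also find the sharp leading constant. We give three applications to coefficients of automorphic $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\N\to\C$ be multiplicative and let $\psi$ be a bounded sequence of additive origin. One expects cancellation in $\sum_{n\leq N}f(n)\psi(n)$ unless both sequences are biased on some long arithmetic progression. We recall the main instances of this principle.
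\begin{enumerate}[$\bullet$]
\item For $\psi(n)=e(n\alpha)$ with $\alpha$ irrational, the sum is $o(N)$ if $f$ is bounded in mean square (Daboussi and Delange \cite{DD}), or just uniformly summable (Indlekofer \cite{Ind}).
\item For $\alpha$ on the minor arcs, Montgomery and Vaughan \cite{MV} saved a factor $\log N$ when $f$ is bounded both at primes and in mean square. Jiang, L\"u and Wang \cite{JLW} relaxed the condition at primes. For bounded $f$, Granville and Lamzouri \cite{GL} showed that the term $N/\log N$ comes from the integers with a very large prime factor. See \cite{Gou,Rob} for the optimal dependence on $\alpha$.
\item For nilsequences $\psi$, Green and Tao \cite{GTb} treated the M\"obius function, Frantzikinakis and Host \cite{FH} obtained a qualitative theorem for all $1$-bounded $f$, and Matthiesen \cite{Mat} obtained a quantitative one for a class of functions with $|f(p^k)|\leq H^k$.
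\end{enumerate}

For nilmanifolds, filtrations, Mal'cev bases and the associated metrics we follow \cite{GTa}. In particular $\|F\|_\lip$ is the sum of $\|F\|_\infty$ and the Lipschitz constant of $F$.

\begin{definition}
Let $m,d\geq1$ and $K\geq3$. A \emph{nilsequence of type $(m,d,K)$} is a sequence $\psi(n)=F(g(n)\Gamma)$, where $G/\Gamma$ is a nilmanifold of dimension $m$, $g$ is a polynomial sequence for a filtration of degree $d$, $|F|\leq1$, and $\|F\|_\lip\leq K$ in the metric of some adapted Mal'cev basis. No bound is placed on the rationality of this basis.
\end{definition}

Let $N\geq3$, and let $W\geq 1$ and $0\leq b\leq W$ be coprime integers. Fix any $c_f\in\C$, to be thought of as the mean of $f(W\cdot+b)$. Write $[N]=\{1,\dots,\lfloor N\rfloor\}$ and
\[
\Delta(H)=\max_{|P|\geq N/H}\bigl|\E_{n\in P}f(Wn+b)-c_f\bigr|,
\]
where $P$ runs over the arithmetic progressions in $[N]$.

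The closest work to ours is that of He and Wang \cite[Theorem 1.3]{HW}. They take $W\leq(\log N)^{O(1)}$ and a $(\log N)$-rational Mal'cev basis. They assume
\begin{equation}\label{hwhyp}
\sum_{p\leq x}|f(p)|^2\log p\ll x,\qquad \sum_{n\leq x}|f(n)|^2\ll x,
\end{equation}
a mean square bound in every reduced class modulo $W$, and the estimate $\frac{\phi(W)}W\Delta(H)\ll1/\log N$ with $H$ a sufficiently large power of $\log N$. Their stated conclusion is
\begin{equation}\label{hw}
\frac{\phi(W)}W\,\E_{n\in[N]}\bigl(f(Wn+b)-c_f\bigr)\psi(n)\ll\frac K{\log N}.
\end{equation}

Our main theorem assumes nothing about $f$ except multiplicativity. Put
\[
\Sigma(\theta)=\frac1N\max_{\substack{E\subseteq[N]\\|E|\leq\theta N}}\ \sum_{n\in E}|f(Wn+b)|.
\]

\begin{theorem}\label{main}
There is $C=C(m,d)$ with the following property. Let $\psi$ be a nilsequence of type $(m,d,K)$ and let $R\geq KW$. Then every multiplicative function $f:\N\to\C$ satisfies
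\[
\bigl|\E_{n\in[N]}\bigl(f(Wn+b)-c_f\bigr)\psi(n)\bigr|\leq\Delta(R^C)+C\,\Sigma(\theta),\qquad
\theta=\frac{\log(W\log K)}{\log N}+\frac1R.
\]
\end{theorem}

For every $r>1$, H\"older's inequality gives
\begin{equation}\label{holder}
\Sigma(\theta)\leq\theta^{1-1/r}\bigl(\E_{n\in[N]}|f(Wn+b)|^r\bigr)^{1/r}.
\end{equation}
Thus one moment, at one scale and in one residue class, already saves a power of $\log N$. With information at the primes we save the whole logarithm.

\begin{theorem}\label{moments}
Let $r>1$, $B\geq0$ and $X=WN+b$. Suppose that $f$ is multiplicative and
\begin{align}
\sum_{n\leq x}|f(n)|^r&\leq B_0\,x(\log2x)^B&&(1\leq x\leq X),\label{h1}\\
\sum_{\substack{p\leq x\\p\equiv a\,(\mathrm{mod}\,W)}}|f(p)|^r\log p&\leq \frac{B_0\,x}{\phi(W)}&&(X^{1/2}\leq x\leq X,\ (a,W)=1).\label{h2}
\end{align}
Then there is $C=C(m,d,r,B)$ such that, for every $\psi$ of type $(m,d,K)$,
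\begin{multline*}
\bigl|\E_{n\in[N]}\bigl(f(Wn+b)-c_f\bigr)\psi(n)\bigr|\\
\leq\Delta\bigl((KW\log N)^C\bigr)+O_{m,d,r,B,B_0}\Bigl(\frac W{\phi(W)}\frac{(\log(W\log K))^{1+B/r}}{\log N}\Bigr).
\end{multline*}
\end{theorem}

For bounded $W$, the case $r=2$, $B=0$ has exactly the size hypotheses \eqref{hwhyp}, and it replaces $K$ in \eqref{hw} by $\log\log K$. For bounded functions we can identify the constant in front of $\log\log K$. Let $\gamma_0$ denote Euler's constant.

\begin{theorem}\label{constant}
There is $C=C(m,d)$ with the following property. Let $\psi$ be of type $(m,d,K)$ and $0<\delta\leq K^{-C}$. Suppose that $|\E_{n\in P}\psi(n)|\leq\delta$ for all progressions $P\subseteq[N]$ with $|P|\geq\delta N$. Then, for every multiplicative $f$ with $|f|\leq1$ and every $0<\kappa\leq1$,
\[
\bigl|\E_{n\in[N]}f(n)\psi(n)\bigr|\leq(1+\kappa)e^{\gamma_0}\frac{\log\log K}{\log N}+O_{m,d,\kappa}\Bigl(\frac1{\log N}+\delta^{1/C}\Bigr).
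\]
\end{theorem}

The hypothesis holds if $\int F=0$ and $(g(n)\Gamma)_{n\in[N]}$ is totally $(\delta/K)$-equidistributed. These results are sharp already on the circle.

\begin{theorem}\label{sharp}
Let $N$ be large. In {\rm(i)} and {\rm(iii)} take $W=1$, $b=0$.
\begin{enumerate}[\rm(i)]
\item Let $\kappa>0$ and $K_0(\kappa)\leq K\leq N^c$, where $c>0$ is a small absolute constant. There are a multiplicative $f$ and a function $F:\R/\Z\to[-1,1]$ with $|f|\leq1$, $\int F=0$, $\|F\|_\lip\leq K$ and
\[
\E_{n\in[N]}f(n)F(\sqrt2n)\geq(1-\kappa)e^{\gamma_0}\frac{\log\log K}{\log N}.
\]
\item Let $2\leq W\leq(\log N)^A$. There is a multiplicative $f$ with $|f|\leq1$ and
\[
\bigl|\E_{n\in[N]}f(Wn+b)e(\sqrt2n)\bigr|\gg_A\frac{\log W}{\log N}.
\]
\item There is a multiplicative $f$ satisfying \eqref{h1} and \eqref{h2} with $r=1$, $B=0$ and an absolute $B_0$, such that $|\E_{n\in[N]}f(n)e(\sqrt2n)|\gg\log\log N/\log N$.
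\end{enumerate}
In each case $\sum_{n\in P}f(Wn+b)\ll N^{1-c'}$ for all progressions $P\subseteq[N]$, where $c'>0$ depends at most on $A$. In {\rm(i)} and {\rm(ii)} the density of the support of $f(W\cdot+b)$ in $[N]$ has the same order as the stated lower bound.
\end{theorem}

Hence the first term of $\theta$, the exponent $1-1/r$ obtained from \eqref{holder}, the constant $e^{\gamma_0}$ and the range $r>1$ are all best possible. We have not optimised the exponents $C$.

\begin{remark}
Taking for $W$ a prime of size $\log N$ in (ii), we see that \eqref{hw} cannot hold uniformly in $f$ when $W$ grows with $N$. A factor $\log W$ is needed. The applications in \cite{HW} have $W=1$ and are not affected.
\end{remark}

\subsection*{Coefficients of automorphic $L$-functions}
Let $\pi$ be a unitary cuspidal automorphic representation of $GL_k$ over $\Q$, $k\geq2$, and let $\lambda_\pi(n)$ be the coefficients of $L(s,\pi)$. Extending the case of linear phases \cite{JLW}, He and Wang obtain \eqref{hw} for $f=\lambda_\pi$. They also treat $\mu\lambda_\pi$ when $\pi$ is self-dual and has no quadratic self-twist \cite[Theorems 1.4 and 1.5]{HW}.

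\begin{theorem}\label{auto}
Let $\psi$ be of type $(m,d,K)$. The following hold, with $c>0$ and all implied constants depending on $m$, $d$ and the representations.
\begin{enumerate}[\rm(i)]
\item If $K\leq N^c$, then $\E_{n\in[N]}\lambda_\pi(n)\psi(n)\ll\log\log K/\log N$.
\item If $K\leq(\log N)^A$, then $\E_{n\in[N]}\mu(n)\lambda_\pi(n)\psi(n)\ll_A\log\log K/\log N$.
\item If $k\geq3$, $\pi'$ is unitary cuspidal on $GL_2$, and $K\leq N^c$, then the Rankin--Selberg coefficients satisfy $\E_{n\in[N]}\lambda_{\pi\times\pi'}(n)\psi(n)\ll(\log\log K)^{O(1)}/\log N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound \eqref{hw} is trivial for $K\geq\log N$, whereas (i) allows a power of $N$. The removal of the conditions on $\pi$ in (ii) is due to the zero-free region of Harcos and Thorner \cite{HT}, and the constant there is ineffective. Part (iii) uses Theorem \ref{moments} with $r=4/3$. For these particular functions one expects to save more than one logarithm, and we do not prove that.
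\end{remark}

\section{Preliminaries and Outline of the Proof}

\subsection{Preliminaries}
Implied constants, and the small and large constants $c$ and $C$, may depend on $m$ and $d$. We write $\|\beta\|$ for the distance from $\beta$ to $\Z$, and $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. We shall use \cite[Theorem III.5.1]{Ten}:
\begin{equation}\label{smooth}
\#\{n\leq x:P^+(n)\leq y\}\ll x^{1-1/(2\log y)}\qquad(x\geq1,\ y\geq2).
\end{equation}

A \emph{fixed nilmanifold} is a nilmanifold $G/\Gamma$, with a Mal'cev basis adapted to the lower central series $G_{(i)}$, on which constants are allowed to depend. On such a nilmanifold, $\|F\|_\lip$ is comparable to $\|F\|_\infty+\sup_{Z,y}|F(\exp(Z)y)-F(y)|/|Z|$.

A \emph{polynomial map} is a map $g:\R\to G$ such that $\log g$ is a polynomial of degree at most $D$. Constants may also depend on $D$. By \cite[Lemma 6.7]{GTa} and the Baker--Campbell--Hausdorff formula, $g$ restricts to a polynomial sequence for the filtration $G_i=G_{(\lceil i/D\rceil)}$. Conversely, every polynomial sequence extends to a polynomial map of bounded degree.

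A \emph{free nilmanifold} is the quotient of a free nilpotent Lie group with generators $Y_i$ by the lattice generated by the elements $\exp Y_i$. All fixed nilmanifolds that we use come from free ones of bounded dimension, by boundedly many products and quotients by terms of the lower central series. They and the degrees $D$ therefore belong to a finite list depending only on $m$ and $d$.

A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$. We also view it as a linear form on the Lie algebra $\fg$, and $|\eta|$ is its largest absolute value on the basis.

\begin{definition}
Write $\eta(g(x))=\sum_j\beta_jx^j$. We call $\eta$ a \emph{$(T,X)$-obstruction} for $g$ if $|\eta|\leq T$ and $\|\beta_j\|\leq TX^{-j}$ for all $j\geq1$. If there is no non-zero such $\eta$, then $g$ is \emph{$(T,X)$-generic}.
\end{definition}

Let $g$ be $(T,X)$-generic and $M\geq2$. We record two simple properties.
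\begin{enumerate}
\item[(G1)] If $t\in\Z$ and $|t|\leq X$, then $g(\cdot+t)$ is $(cT,X)$-generic, by the binomial theorem.
\item[(G2)] If $w\in[M]$ and $V\geq X/M$, then $g(w\,\cdot)$ is $(T/M^{O(1)},V)$-generic. Indeed, an obstruction $\eta$ for $g(w\,\cdot)$ gives the obstruction $w^D\eta$ for $g$.
\end{enumerate}

In the next two results $g$ is a polynomial map into a fixed nilmanifold and $Q\geq2$. The first is \cite[Theorem 2.9]{GTa} applied along $P$, followed by an affine change of variable and the clearing of denominators, as in \cite[Section 3]{GTb}.

\begin{proposition}[Quantitative Leibman theorem]\label{leibman}
If $g$ is $(Q^C,X)$-generic, $\int F=0$ and $\|F\|_\lip\leq Q$, then $|\sum_{n\in P}F(g(n)\Gamma)|\leq X/Q$ for every progression $P\subseteq[X]$.
\end{proposition}

\begin{proposition}[Factorization theorem {\cite[Theorem 1.19]{GTa}}]\label{factor}
Let $A,X\geq1$. There are $Q\leq M_1\leq Q^{O_A(1)}$, a connected rational subgroup $G'$, a Mal'cev basis $\mathcal X'$ of $G'/\Gamma'$ (where $\Gamma'=G'\cap\Gamma$) whose elements have rational coordinates of height at most $M_1$, and a factorization $g=\eps g'\gamma$ into polynomial maps of degree $O(1)$, such that:
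\begin{enumerate}[\rm(i)]
\item $d(\eps(n),1)\leq M_1$ and $d(\eps(n),\eps(n-1))\leq M_1/X$ for $n\in[X]$;
\item $g'$ takes values in $G'$, and $|\E_{n\in P}F(g'(n)\Gamma')-\int F|\leq M_1^{-A}\|F\|_\lip$ for all $F$ on $G'/\Gamma'$ and all progressions $P\subseteq[X]$ with $|P|\geq XM_1^{-A}$;
\item $(\gamma(n)\Gamma)_{n\in\Z}$ has a period $q\leq M_1$, and each of its terms has a representative whose $k$-th power lies in $\Gamma$ for some $k\in[M_1]$.
\end{enumerate}
\end{proposition}

\begin{lemma}[{\cite[Lemmas 3.3 and 3.4]{GTb}}]\label{vino}
For $j\geq1$ there is $C$ such that the following holds. Let $Q\geq2$, $U\geq Q^C$ and $0<\lambda\leq Q^{-C}$. If $\|u^j\beta+\beta'\|\leq\lambda$ for at least $U/Q$ integers $u\in[U]$, then $\|k\beta\|\leq Q^C\lambda U^{-j}$ for some $k\in[Q^C]$.
\end{lemma}

\subsection{Motivation and outline of the argument}
The arguments in \cite{MV,HW} insert the identity $\log=1*\Lambda$. Each integer is then counted through all its prime factors, so $f$ must be controlled at every scale. We instead partition almost all integers into \emph{disjoint} product sets, on each of which $f$ has rank one. A rearrangement inequality converts a bilinear estimate with bounded coefficients into a bound by the sum of $|f|$ over a small subset. This is done in Section 4.

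Section 3 removes the rationality of the basis and subtracts the structured part of $\psi$. Section 5 proves the bilinear estimates. The delicate integers are $up$ with $p$ prime and $u\leq K^{O(1)}$. Here the orbits $(g(un),g(u'n))$ are not equidistributed at the resolution of $F$. We show that a given frequency can nevertheless resonate with only $O(\log K)$ prime dilations. So cancellation begins as soon as $u$ has a prime factor a little larger than $\log K$. The remaining $u$ contribute $e^{\gamma_0}\log\log K$, by Mertens' theorem.

\section{Reducing to Equidistributed Cases}

We first pass to a fixed nilmanifold. Lifting to free nilpotent groups is a familiar device; see for example \cite{GTZ}.

\begin{lemma}\label{lift}
Let $\psi$ be of type $(m,d,K)$, and let $G^*/\Gamma^*$ be the free $d$-step nilmanifold on $m$ generators. For every $Q\geq K$ there are a polynomial map $g^*$ of degree $O(1)$ and a function $F^*$ with $|F^*|\leq1$, $\|F^*\|_\lip\leq Q^{O(1)}$ and
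\[
|\psi(n)-F^*(g^*(n)\Gamma^*)|\leq1/Q\qquad(n\in\Z).
\]
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be the Mal'cev basis. Since $G$ has step at most $d$, there is a homomorphism $\rho:G^*\to G$ with $Y_i\mapsto X_i$, and $\rho(\Gamma^*)\subseteq\Gamma$. By \cite[Lemma 6.7]{GTa}, $g(n)=\prod_i\exp(P_i(n)X_i)$ with $\deg P_i\leq d$. Put $g^*(x)=\prod_i\exp(P_i(x)Y_i)$ and $F_1=F\circ\rho$. Then $\psi(n)=F_1(g^*(n)\Gamma^*)$, and the definition of the metric gives $|F_1(\exp(tY_i)y)-F_1(y)|\leq K|t|$.

The subgroups $\exp(\R Y_i)$ generate $G^*$. By Baire's theorem, every element of a given compact set is therefore a product of $O(1)$ factors $\exp(tY_i)$ with $t=O(1)$. Applying the automorphism $Y_i\mapsto\tau^{1/d}Y_i$, we obtain such a representation with $t\ll\tau^{1/d}$ for every $u$ with $|\log u|\leq\tau\leq1$. Hence $|F_1(uy)-F_1(y)|\ll K\tau^{1/d}$ for these $u$. Let $F^*$ be the left convolution of $F_1$ with a smooth probability density at scale $\tau=cQ^{-2d}$. It is within $1/Q$ of $F_1$ and has Lipschitz norm $O(1/\tau)$.
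\end{proof}

\begin{definition}
An \emph{$(M,A)$-sequence on $[X]$} is a sequence $\chi(x)=F_x(h(x)\Lambda)$, $x\in[X]$, where $H/\Lambda$ is a fixed nilmanifold, $h$ is an $(M^A,X)$-generic polynomial map, and for some \emph{period} $q\in[M]$,
\begin{equation}\label{slow}
|F_x|\leq2,\qquad\|F_x\|_\lip\leq M,\qquad\|F_x-F_{x'}\|_\infty\leq\frac{M|x-x'|}X\quad\text{if }q\mid x-x'.
\end{equation}
It is \emph{centred} if $\int F_x=0$ for all $x$.
\end{definition}

Every progression in $[X]$ splits into $O(M^3)$ progressions that have diameter at most $X/M^2$ and lie in single classes modulo $q$. On each of them $F_x$ is independent of $x$ up to $O(1/M)$. We call this \emph{freezing} $F_x$.

\begin{lemma}\label{structure}
Let $g$ be a polynomial map into a fixed nilmanifold, and let $|F|\leq1$, $\|F\|_\lip\leq Q$, $Q\geq2$ and $A,X\geq1$. Then $F(g(x)\Gamma)$ is an $(M,A)$-sequence on $[X]$ with $|F_x|\leq1$, for some $Q\leq M\leq Q^{O_A(1)}$. The nilmanifold $H/\Lambda$ and the degree of $h$ come from a finite list independent of $A$.
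\end{lemma}

\begin{proof}
Apply Proposition \ref{factor} with a large $A'$ in place of $A$. The exponents $O(1)$ below do not depend on $A'$. Choose $Z_1,\dots,Z_k\in\mathcal X'$ forming a basis of $\fg'/[\fg',\fg']$. They generate $\fg'$. By (iii) and interpolation at $O(1)$ integers, the coefficients of $\log\gamma$ have a common denominator of size $M_1^{O(1)}$. So there is a positive integer $k_0\leq M_1^{O(1)}$ with
\[
\gamma(x)^{-1}\exp(k_0Z_i)\gamma(x)\in\Gamma\qquad(1\leq i\leq k,\ x\in\Z).
\]
Let $H/\Lambda$ be the free nilmanifold on $k$ generators of the same step as $G$, and let $\rho:H\to G'$ be the surjection $Y_i\mapsto k_0Z_i$. Composing $\log g'$ with a linear right inverse of $d\rho$ gives a polynomial map $h$ with $\rho\circ h=g'$. Put
\begin{equation}\label{Fx}
F_x(y\Lambda)=F\bigl(\eps(x)\rho(y)\gamma(x)\Gamma\bigr).
\end{equation}
This is well defined by the choice of $k_0$, and $F_x(h(x)\Lambda)=F(g(x)\Gamma)$. By (i) and \cite[Lemma A.4]{GTa}, the map $\mathrm{Ad}(\eps(x))\circ d\rho$ has norm at most $M_1^{O(1)}$, so $\|F_x\|_\lip\leq M_1^{O(1)}$. If $q\mid x-x'$, right invariance gives $\|F_x-F_{x'}\|_\infty\leq Q\,d(\eps(x),\eps(x'))$. Thus \eqref{slow} holds with $M=M_1^{O(1)}$.

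Suppose that $\eta\neq0$ is a $(T,X)$-obstruction for $h$. As $\rho$ induces an isomorphism of abelianisations, $\eta=\eta'\circ\rho$ for a homomorphism $\eta':G'\to\R$. By Cramer's rule some multiple $k_1\eta'$, with $1\leq k_1\leq M_1^{O(1)}$, is a horizontal character of $G'/\Gamma'$ and a $(T',X)$-obstruction for $g'$, where $T'=TM_1^{O(1)}$. The function $e(k_1\eta')$ has mean zero and Lipschitz norm $O(T')$. Its average along $g'(n)$, $1\leq n\leq\lceil cX/T'\rceil$, has modulus at least $1/2$. By (ii), $T'\gg M_1^{A'}$. For large $A'$ this forces $T>M^A$.
\end{proof}

From now on put $X=WN+b$ whenever $\psi$ is under discussion.

\begin{lemma}\label{shift}
Let $\psi$ be of type $(m,d,K)$, $Q\geq K$ and $A\geq1$. There are $Q\leq M\leq Q^{O_A(1)}$ and $q\in[M]$ such that, for every multiple $t$ of $q$ with $0\leq t\leq N/M^2$,
\[
\psi(n)-\psi(n+t)=\chi(Wn+b)-\chi'(Wn+b)+O(1/Q)\qquad(n\in[N]),
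\]
where $\chi$ and $\chi'$ are centred $(M,A)$-sequences on $[X]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lift}. Then apply Lemma \ref{structure} to $F^*(g^*((x-b)/W)\Gamma^*)$ on $[2X]$, with a larger exponent in place of $A$, and double the resulting $M$. Put $\chi(x)=F_x(h(x)\Lambda)-\int F_x$ and $\chi'(x)=\chi(x+Wt)$. Both are centred $(M,A)$-sequences on $[X]$, by (G1) and (G2). Finally, \eqref{slow} gives $\int F_x-\int F_{x+Wt}\ll1/M$.
\end{proof}

Let $G$ have step $s$. A function $F$ has \emph{frequency} $\xi\in\fg_{(s)}^*$ if $F(\exp(Z)y)=e(\xi(Z))F(y)$ for all $Z\in\fg_{(s)}$. The next lemma is the fixed-dimension case of a theorem of Leng \cite{Leng}. We include a short deduction.

\begin{lemma}\label{vertical}
Let $g$ be a polynomial map into a fixed $s$-step nilmanifold. Let $F$ have frequency $\xi$ and $\|F\|_\lip\leq Q$, where $Q\geq2$. Suppose that $|\sum_{n\in P}F(g(n)\Gamma)|>X/Q$ for a progression $P\subseteq[X]$. If $Z_1,\dots,Z_s\in\fg$ are annihilated by all $(Q^C,X)$-obstructions for $g$, then $\xi$ vanishes on the iterated bracket $[Z_1,\dots,Z_s]$.
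\end{lemma}

\begin{proof}
Apply Lemma \ref{structure} to $F/Q$, with $A$ large and with a large power of $Q$ in place of $Q$. We keep the notation of its proof. If the sequence were centred, freezing and Proposition \ref{leibman} would bound our sum by $O(QX/M)$, a contradiction. So some $F_x$ has non-zero mean. By \eqref{Fx}, translation by $\exp Y$ with $Y\in\fh_{(s)}$ multiplies $F_x$ by $e(\xi(d\rho\,Y))$. Hence $\xi$ vanishes on $d\rho(\fh_{(s)})=\fg'_{(s)}$.

The space $\fg'+[\fg,\fg]$ is the common kernel of some horizontal characters $\eta$ of size $M^{O(1)}$. For these, $\eta\circ g=\eta\circ\eps+\eta\circ\gamma$. The polynomial $\eta\circ\eps$ is bounded by $M^{O(1)}$ on $[X]$, so its $j$-th coefficient is $O(M^{O(1)}X^{-j})$ unless $X=O(1)$. The coefficients of $\eta\circ\gamma$ have a common denominator of size $M^{O(1)}$. So a non-zero multiple of $\eta$ is an $(M^{O(1)},X)$-obstruction, and this is trivial when $X=O(1)$. Therefore every $Z_i$ lies in $\fg'+[\fg,\fg]$, and $[Z_1,\dots,Z_s]\in\fg'_{(s)}$.
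\end{proof}

\section{Applying a Rearrangement Inequality}

For finite sets $\cU,\cV\subset\N$ define the cut norm
\[
\|\chi\|_{\cU\times\cV}=\max_{|\alpha_u|,|\beta_v|\leq1}\Bigl|\sum_{u\in\cU}\sum_{v\in\cV}\alpha_u\beta_v\chi(uv)\Bigr|.
\]
It does not decrease when $\cU$ or $\cV$ is enlarged. The next two propositions are proved in Section 5. In both, $A$ is a sufficiently large constant, $M\geq2$, and $\chi$ is a centred $(M,A)$-sequence on $[X]$.

\begin{proposition}\label{large}
If $UV=X$ and $U,V\geq M^A$, then
\[
\|\chi\|_{[U]\times[V]}\ll\frac XM,\qquad\|\chi\|_{[U]\times\{p\leq V\}}\ll\frac X{M\log V}.
\]
\end{proposition}

\begin{proposition}\label{small}
Let $w\in[M]$, let $\max(2,X/M)\leq V\leq X$, and let $\cL$ be a set of primes in $[M]$. Let $P$ run over at most $M$ disjoint progressions in $(V^{1/10},V]$ with common differences at most $M$. Suppose that $|\alpha_{\ell,P}|\leq1$, and that $\alpha_{\ell,P}=0$ unless $w\ell P\subseteq[X]$. Then
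\[
\sum_P\sum_{p\in P}\Bigl|\sum_{\ell\in\cL}\alpha_{\ell,P}\chi(w\ell p)\Bigr|\ll\frac V{\log V}\bigl(|\cL|\log M\bigr)^{1/2}.
\]
\end{proposition}

Call $\cU\times\cV$ a \emph{rectangle} if $(u,v)=1$ for all $u\in\cU$, $v\in\cV$ and the products $uv$ are distinct. We identify it with the set of these products. In the proof of Theorem \ref{main}, multiplicativity enters only through the following lemma.

\begin{lemma}\label{rearr}
Let $S^*$ be a disjoint union of rectangles $\cU_i\times\cV_i$, let $|\chi|\leq2$ on $S^*$, and put $D^*=\sum_i(1+\|\chi\|_{\cU_i\times\cV_i})$. For every multiplicative $f$ there is $E\subseteq S^*$ with
\[
|E|\leq4(D^*|S^*|)^{1/2},\qquad\Bigl|\sum_{x\in S^*}f(x)\chi(x)\Bigr|\leq2\sum_{x\in E}|f(x)|.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to treat one rectangle. List its sides as $u_1,u_2,\dots$ and $v_1,v_2,\dots$ in order of decreasing $|f|$, and put $E=\{u_iv_j:ij\leq D^*\}$. Then $|E|\leq\sum_{i,j}(D^*/ij)^{1/2}\leq4(D^*|S^*|)^{1/2}$.

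For $s,t>0$, the set $S_{s,t}=\{uv:|f(u)|>s,\ |f(v)|>t\}$ corresponds to a box $[i_0]\times[j_0]$ of indices. If $i_0j_0\leq D^*$, it lies in $E$. Otherwise, removing one row or column at a time, we reach a box of area in $(D^*/2,D^*]$, which lies in $E$. Writing $\operatorname{sgn}z=z/|z|$, we have in both cases
\[
\Bigl|\sum_{uv\in S_{s,t}}\operatorname{sgn}f(u)\operatorname{sgn}f(v)\chi(uv)\Bigr|\leq\min(2i_0j_0,D^*)\leq2|E\cap S_{s,t}|.
\]
Integrate over $s$ and $t$, and use $f(uv)=f(u)f(v)$.
\end{proof}

We now fix the parameters. Let $\psi$ be of type $(m,d,K)$, let $R\geq KW$, and assume that $R^C\leq N$ with $C$ large. Apply Lemma \ref{shift} with $Q=R^{15}$, call the resulting parameter $M_*$, and let $T$ be the power of two in $[M_*^A,2M_*^A)$. Apply Lemma \ref{shift} again for each
\begin{equation}\label{scales}
Q=(KW)^{2^i}\leq(KW^2T)^2,\qquad i\geq0.
\end{equation}
Let $q$ be the product of all the periods obtained, including the first. The exponents $2^i$ form a geometric series, so $q\leq R^{O(1)}$. Put
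\[
N_1=\lceil N/R^C\rceil,\qquad\psi^\sharp(n)=\E_{k\in[N_1]}\psi(n+qk),\qquad\psi^\flat(Wn+b)=\psi(n)-\psi^\sharp(n).
\]
If $C$ is large enough, then $2T\leq X^{1/10}$, and $qN_1\leq N/M^2$ for every $M$ obtained above. In particular $qN_1\leq N/R$. Thus, for each of our values of $Q$, the function $\psi^\flat$ on $S=W\cdot[N]+b$ is within $O(1/Q)$ of an average of differences of centred $(M,A)$-sequences.

Let $0<\kappa\leq1$ and $y=\max\{(2W)^{40/\kappa},(\log K)^{1+\kappa}\}$. With $U\leq T$ running over powers of two, define
\begin{align*}
S_0&=\{up\in S:\ p>X^{1/2},\ u\leq T,\ P^+(u)\leq y\},\\
S_U&=\{up\in S:\ p>X^{1/2},\ U/2<u\leq U,\ P^+(u)>y\}.
\end{align*}
Let $S'$ be the rest of $S$.

\begin{lemma}\label{decomp}
For every multiplicative $f$ there are $E_U\subseteq S_U$ and $E'\subseteq S'$ with
\[
|E_U|\ll_\kappa\frac N{\log N}e^{-c_\kappa\sqrt{\log U}},\qquad|E'|\ll\frac NR,
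\]
such that
\[
\Bigl|\sum_{x\in S\setminus S_0}f(x)\psi^\flat(x)\Bigr|\leq2\sum_U\sum_{x\in E_U}|f(x)|+2\sum_{x\in E'}|f(x)|.
\]
\end{lemma}

\begin{proof}
\emph{The sets $S_U$.} We may assume $U>y$. Put $V=2X/U$. Sort the integers $n\in(X^{1/2},V]$ by their class modulo $W$ and by the value of $\min(U,\lfloor X/n\rfloor)$. This gives at most $UW$ progressions $P$. The set of $u$ with $up\in S_U$ depends only on the progression containing $p$. So $S_U$ is a disjoint union of at most $UW$ rectangles, and $|S_U|\ll X/\log X$.

Take the least $Q\geq KW^2U$ in \eqref{scales}, so that $\log M\ll\log(KWU)$. Let $\chi$ be a centred $(M,A)$-sequence. Write $u=w\ell$ with $\ell=P^+(u)$. Then $y<\ell\leq U/w$ and $P^+(w)\leq U/w$. Applying Proposition \ref{small} for each $w$, we bound the sum of the cut norms of $\chi$ over our rectangles by a constant times
\[
\frac X{U\log X}\sum_{\substack{w\leq U/y\\P^+(w)\leq U/w}}\Bigl(\frac Uw\log(KWU)\Bigr)^{1/2}\ll\frac X{\log X}\sum_L\Bigl(\frac{\log(KWU)}L\Bigr)^{1/2}e^{-\sigma/2}.
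\]
Here $L$ runs over the powers of two in $[y,U]$ and $\sigma=\log U/\log L\geq1$. We have grouped the terms with $L/2<U/w\leq L$ and used \eqref{smooth}.

Now $\log(KWU)\leq\sigma\log(KWL)$. The choice of $y$ gives $\log(KWL)\ll_\kappa L^{1-\kappa/3}$ and $W^2\leq L^{\kappa/20}$. The sum over $L$ is therefore
\[
\ll_\kappa W^{-2}\sum_LL^{-\kappa/10}\exp\Bigl(-\frac{\log U}{4\log L}\Bigr)\ll_\kappa W^{-2}e^{-2c_\kappa\sqrt{\log U}}.
\]
Passing from $\chi$ to $\psi^\flat$ costs $O(|S_U|/Q)=O(X/(W^2U\log X))$. Lemma \ref{rearr} now gives $E_U$.

\emph{The set $S'$.} Call a set negligible if it has $O(X/R^2)$ elements. We shall partition $S'$, up to a negligible set, into rectangles on which $\psi^\flat$ has $D^*\ll X/R^4$. The union of that negligible set with the set from Lemma \ref{rearr} can then serve as $E'$, since $X/R^2\ll N/R$.

Put $V_j=(1+R^{-3})^j$ and $I_j=(V_{j-1},V_j]$. Let $Z$ be the least $V_j\geq\max(T,X^{1/R})$. We only need to cover those $x\in S'$ with $X/R^2<x\leq X/(1+R^{-3})$, and these satisfy $x/P^+(x)>T$.

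For $Z<V_j\leq X/T$ and each class $a$ modulo $W$, take the rectangle
\[
\{T<u\leq X/V_j:\ au\equiv b,\ P^+(u)\leq V_{j-1}\}\times\{p\in I_j:\ p\equiv a\}.
\]
These rectangles are disjoint subsets of $S'$. They cover every $x$ as above with $P^+(x)>Z$, unless $x$ has two prime factors, possibly equal, in one $I_j$ beyond $Z$. The number of exceptions is
\[
\ll X(R^{-3}+Z^{-1})\sum_{Z<p\leq X}\frac1p\ll\frac{X\log R}{R^3}.
\]
We have $\sum_j1/\log V_j\ll R^3\log R$ in our range of $j$. So Proposition \ref{large}, with $Q=R^{15}$, shows that these rectangles contribute $O(X/R^4)$ to $D^*$.

It remains to cover those $x$ with $P^+(x)\leq Z$. If $X^{1/R}\geq T$, then by \eqref{smooth} there are $O(Xe^{-R/4})$ of them, which is negligible. Otherwise $Z\leq2T$ and $\log X\ll R^2$. Let $i$ be the largest index for which the part $v$ of $x$ composed of primes greater than $V_{i-1}$ exceeds $T$, and put $u=x/v$. For given $i$, this factorization is described by separate conditions on $u$ and $v$:
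\begin{itemize}
\item $P^+(u)\leq V_{i-1}$;
\item $v>T$, all prime factors of $v$ lie in $(V_{i-1},Z]$, and the part of $v$ composed of primes greater than $V_i$ is at most $T$.
\end{itemize}
Add the conditions $v\in I_j$, $v\equiv a$, $u\leq X/V_j$ and $au\equiv b$, where $T\leq V_j\leq X/T$. We obtain $O(R^{11})$ further disjoint rectangles in $S'$, indexed by $(i,j,a)$. Each has cut norm $O(X/R^{15})$, by Proposition \ref{large}.

If $x$ is still not covered, then $v>X/2T$. The part of $x$ composed of primes in $I_i$ then exceeds $X/2T^2\geq X^{1/2}$. So $x$ is divisible by a square greater than $X^{1/4}$, or by two primes $p<p'\leq(1+R^{-3})p$ with $p\leq Z$. The number of such $x$ is $O(X^{7/8}+XR^{-3}\log\log Z)$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $R^C>N$, then single points are admissible in $\Delta(R^C)$ and the claim is trivial. Otherwise use the construction above with $\kappa=1$, so that $\log y\ll\log(W\log K)$. Let $\mathcal B$ consist of the first $qN_1$ and the last $qN_1$ elements of $S$. We claim that
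\begin{equation}\label{major}
\Bigl|\sum_{n\in[N]}f(Wn+b)\psi^\sharp(n)-c_f\sum_{n\in[N]}\psi(n)\Bigr|\leq N\Delta(R^C)+2\sum_{x\in\mathcal B}|f(x)|.
\end{equation}
Indeed, expand $\psi^\sharp$. For $qN_1<n'\leq N$, the coefficient of $\psi(n')$ in the first sum is $\E_{k\in[N_1]}f(W(n'-qk)+b)$, which is within $\Delta(R^C)$ of $c_f$. The other terms of the first sum contribute at most $\sum_{\mathcal B}|f|$. The other terms of the second contribute at most $|c_f|qN_1\leq qN_1\Delta(R^C)+\sum_{\mathcal B}|f|$.

Since $y\geq W$, the Brun--Titchmarsh inequality gives
\[
|S_0|\ll\frac X{\phi(W)\log X}\prod_{\substack{p\leq y\\p\nmid W}}\Bigl(1-\frac1p\Bigr)^{-1}\ll\frac{N\log y}{\log N}.
\]
Combine \eqref{major} with Lemma \ref{decomp}, and use $|\psi^\flat|\leq2$ on $S_0$. We obtain
\begin{equation}\label{final}
\Bigl|\sum_{n\in[N]}\bigl(f(Wn+b)-c_f\bigr)\psi(n)\Bigr|\leq N\Delta(R^C)+4\sum_{x\in E}|f(x)|,
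\end{equation}
where $E=S_0\cup\mathcal B\cup E'\cup\bigcup_UE_U$. As $|E|\ll\theta N$ and $\theta N\geq1$, the last sum is $O(N\Sigma(\theta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Let $R$ be a large power of $KW\log N$, depending on $r$ and $B$. As before we may assume $R^C\leq N$ and use \eqref{final}. Put $1/r'=1-1/r$. By H\"older's inequality and \eqref{h1}, the set $\mathcal B\cup E'$ contributes
\[
\ll(N/R)^{1/r'}(X\log^BX)^{1/r}\ll N/\log N.
\]
Put $N_0=X/(\phi(W)\log N)$. By \eqref{h1} and \eqref{h2}, the sum of $|f(up)|^r$ over $up\in S$ with $U/2<u\leq U$ and $p>X^{1/2}$ is $O(N_0(\log2U)^B)$. By \eqref{smooth} and the Brun--Titchmarsh inequality, $O(N_0U^{-1/(2\log y)})$ of these integers lie in $S_0$. So, by H\"older's inequality, $S_0$ and the sets $E_U$ contribute
\[
\ll N_0\sum_U(\log2U)^{B/r}\Bigl(U^{-1/(2\log y)}+e^{-c\sqrt{\log U}}\Bigr)^{1/r'}\ll N_0(\log y)^{1+B/r}.\qedhere
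\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
If $\delta<1/N$, then $|\psi|\leq\delta$ on $[N]$ and we are done. Otherwise take $W=1$, $b=0$ and $R=\delta^{-1/C}$. By hypothesis, $|\psi^\sharp(n)|\leq\delta$ for $n\leq N-qN_1$. Lemma \ref{decomp} therefore gives
\[
\Bigl|\sum_{n\in[N]}f(n)\psi(n)\Bigr|\leq|S_0|+O_\kappa\Bigl(\frac N{\log N}+\frac NR\Bigr).
\]
We have $\sum_{P^+(u)\leq y}\log(2u)/u\ll\log^2y\ll_\kappa\log N$. By the prime number theorem and Mertens' theorem,
\[
|S_0|\leq\frac N{\log N}\sum_{P^+(u)\leq y}\frac1u\Bigl(1+O\Bigl(\frac{\log2u}{\log N}\Bigr)\Bigr)\leq\frac N{\log N}\bigl(e^{\gamma_0}\log y+O_\kappa(1)\bigr).
\]
Finally, $\log y\leq(1+\kappa)\log\log K+O_\kappa(1)$.
\end{proof}

\section{Equidistribution of Product Nilsequences}

Our first lemma is the type I and type II argument of \cite[Section 3]{GTb}. Compare also \cite[Proposition 8.1]{Mat}.

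\begin{lemma}\label{pairs}
Let $Q\geq2$, let $h$ be $(Q^C,X)$-generic, and let $U\geq1$, $V\geq Q^C$ and $UV\geq X$.
\begin{enumerate}[\rm(i)]
\item The map $h(u\,\cdot)$ is $(Q,V)$-generic for all but at most $U/Q$ integers $u\in[U]$.
\item If $U\geq Q^C$, then $(h(u\,\cdot),h(u'\cdot))$ is $(Q,V)$-generic for all but at most $U^2/Q$ pairs $u,u'\in[U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (ii) fails. By the pigeonhole principle and symmetry, there are $u'$ and $(\eta,\eta')$ with $\eta\neq0$ such that $(\eta,\eta')$ is an obstruction for at least $U/Q^{O(1)}$ values of $u$. Write $\eta(h(x))=\sum\beta_jx^j$. For these $u$ we have $\|u^j\beta_j+\beta_j'\|\leq QV^{-j}$, with $\beta'_j$ independent of $u$. Lemma \ref{vino} gives $1\leq k_j\leq Q^{O(1)}$ with $\|k_j\beta_j\|\leq Q^{O(1)}X^{-j}$. Then $k_1\cdots k_D\eta$ contradicts the genericity of $h$.

If $U$ exceeds a suitable power of $Q$, then (i) follows from (ii) with $2Q$ in place of $Q$. For smaller $U$ there are no exceptions, by (G2), once $C$ is enlarged.
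\end{proof}

Sums over primes must be estimated without losing any logarithm. We use the expansion of Selberg's weights in Ramanujan sums $c_r$; compare \cite{GTr}. For $V\geq2$ put $z=V^{1/10}$ and
\[
\nu(n)=\frac1{\mathcal G}\Bigl(\sum_{r\leq z}\frac{\mu(r)}{\phi(r)}c_r(n)\Bigr)^2,\qquad\mathcal G=\sum_{r\leq z}\frac{\mu^2(r)}{\phi(r)}\geq\log z.
\]
Then $\nu(p)=\mathcal G$ for $p>z$. For squarefree $r$, the function $e_r=\mu(r)c_r/\phi(r)$ equals $\prod_{p\mid r}e_p$, and $e_p^2=\frac1{p-1}-\frac{p-2}{p-1}e_p$. Expand each product $e_{r_1}e_{r_2}$ by this rule. In a term proportional to $e_r$, each prime of $r$ comes from $r_1$, from $r_2$, or from both. The other common primes have a product $k\leq z$ and contribute $1/\phi(k)$. So the total coefficient of $e_r$ is at most $3^{\omega(r)}\mathcal G$ in modulus, and
\begin{equation}\label{nu}
\nu=\sum_{r\leq z^2}w_rc_r,\qquad|w_r|\leq3^{\omega(r)}/\phi(r).
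\end{equation}
The sum of $c_r$ over a progression is $O(r^2)$ unless $r$ divides the common difference. In particular, $\sum_{n\leq V}\nu(n)\ll V$.

\begin{lemma}\label{sieve}
Let $\Psi(n)=F(g(n)\Gamma)$, where $g$ is a polynomial map into a fixed nilmanifold, $|F|\leq1$, $\|F\|_\lip\leq Q$ and $Q\geq2$. Suppose that $|\sum_{n\in P}\Psi(n)|\leq V/Q^C$ for all progressions $P\subseteq[V]$. Then $\sum_{n\in P_0}\nu(n)\Psi(n)\ll V/Q$ for every progression $P_0\subseteq[V]$ with common difference at most $Q$.
\end{lemma}

\begin{proof}
Fix a large $A$, and then a small $c_1>0$. Recall that $c_r(n)=\sum_{k\mid(r,n)}k\mu(r/k)$. The terms $r\leq Q^{2/c_1}$ of \eqref{nu} therefore contribute $O(V/Q)$ if $C$ is large.

Let $Q^{2/c_1}\leq Y\leq V^{1/5}$, and let $\nu_Y$ be the part of \eqref{nu} with $Y<r\leq2Y$. It suffices to show that $\sum_{P_0}\nu_Y\Psi\ll VY^{-c_1/2}$, since we can then sum dyadically. We have
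\[
\nu_Y(n)=\sum_{k\leq2Y}a_k1_{k\mid n},\qquad a_k\ll Y^{c_1/4},\qquad\sum_{n\leq V}|\nu_Y(n)|\ll VY^{c_1/2}.
\]
By Lemma \ref{structure}, $\Psi$ is an $(M,A)$-sequence on $[V]$ with $Y^{c_1}\leq M\leq Y^{O_A(c_1)}$. We choose $c_1$ so that $M^A\leq Y$. Freeze $F_x$ on $O(M^3)$ subprogressions $P$ of $P_0$, with common differences at most $M^2<Y$. This costs $O(VY^{c_1/2}/M)$. On each $P$, write the frozen function as a constant plus a function $F_P$ of mean zero. Since $\sum_Pc_r\ll r^2$, the constants contribute $O(M^3Y^3)=O(V/Y)$ in total.

The contribution of $F_P$ is
\[
\ll Y^{c_1/4}\sum_{k\leq2Y}\Bigl|\sum_{n:\,kn\in P}F_P(h(kn)\Lambda)\Bigr|.
\]
For $U/2<k\leq U$, the inner sum runs over a progression in $[2V/U]$. By Lemma \ref{pairs}(i) and Proposition \ref{leibman}, it is $O(V/(UM^4))$ for all but $U/M^4$ values of $k$. Summing over dyadic $U$ and over $P$ gives $O(VY^{c_1/2}/M)$, which is acceptable.
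\end{proof}

\subsection{When both factors are large}

\begin{proof}[Proof of Proposition \ref{large}]
Split each of $[U]$ and $[V]$ into $O(M^3)$ progressions with common difference $q$ and diameters at most $U/M^2$ and $V/M^2$ respectively. On a product $P'\times P$ of these, $F_{uv}$ equals a single function $F$ of mean zero up to $O(1/M)$, and this error is acceptable.

Let $\varpi$ be either $1$ or $\nu$. By the Cauchy--Schwarz inequality,
\begin{multline*}
\Bigl(\sum_{v\in P}\varpi(v)\Bigl|\sum_{u\in P'}\alpha_uF(h(uv)\Lambda)\Bigr|\Bigr)^2\\
\ll V\sum_{u,u'\leq U}\Bigl|\sum_{v\in P}\varpi(v)F(h(uv)\Lambda)\overline{F(h(u'v)\Lambda)}\Bigr|.
\end{multline*}
The last inner sum is always $O(V)$. By Lemma \ref{pairs}(ii), Proposition \ref{leibman} and Lemma \ref{sieve}, it is $O(V/M^{14})$ for all but $U^2/M^{14}$ pairs. Thus each of the $O(M^6)$ products contributes $O(X/M^7)$.

The choice $\varpi=1$ gives the first bound. The choice $\varpi=\nu$ gives the second, because $\nu(p)\gg\log V$ for $p>V^{1/10}$, while the smaller primes contribute $O(UV^{1/10})$.
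\end{proof}

\subsection{When one factor is small}

The next lemma is the source of the double logarithm. Comparing two dilations through their effect on iterated commutators goes back to Frantzikinakis and Host \cite{FH}. Here we have to compare all dilations and all frequencies at once.

\begin{lemma}\label{freq}
Let $M\geq2$, and let $h$ be an $(M^C,V)$-generic polynomial map into a fixed nilmanifold $H/\Lambda$. Let $\cL$ be a set of primes in $[M]$. For $\ell\in\cL$, let $\int F_\ell=0$, $\|F_\ell\|_\infty\ll1$ and $\|F_\ell\|_\lip\ll M$. Then, for every progression $P\subseteq[V]$ with common difference at most $M^2$,
\[
\sum_{n\in P}\nu(n)\Bigl|\sum_{\ell\in\cL}F_\ell(h(\ell n)\Lambda)\Bigr|^2\ll|\cL|\log M\sum_{n\in P}\nu(n)+\frac V{M^6}.
\]
\end{lemma}

\begin{proof}
We induct on the step $s$. The claim is trivial for the trivial group. The central torus $H_{(s)}/(H_{(s)}\cap\Lambda)$ acts on $H/\Lambda$. The averages of the $F_\ell$ over this torus are functions on a nilmanifold of step $s-1$, in which $h$ remains generic, so the inductive hypothesis applies to them. We may therefore assume that these averages vanish.

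Convolution with a Fej\'er kernel on the torus gives
\[
F_\ell=\sum_{0<|\xi|\leq M^3}F_{\ell,\xi}+O(1/M),
\]
where $\xi$ runs over the dual lattice and $F_{\ell,\xi}$ has frequency $\xi$ and Lipschitz norm $O(M)$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_\xi|F_{\ell,\xi}|^2\ll1\quad\text{pointwise}.
\end{equation}
The errors $O(1/M)$ add up to $O(1)$, which is acceptable.

\emph{A weighted basis.} Write $\log h(x)=\sum_j\alpha_jx^j$, and let $C_1$ be a large constant to be chosen. For $1\leq j\leq D$, let $\mathcal W_j$ be the span of the horizontal characters $\eta$ with
\[
|\eta|\leq M^{C_1},\qquad\|\eta(\alpha_j)\|\leq M^{C_1}V^{-j}.
\]
We claim that $\bigcap_j\mathcal W_j=0$. Choose a basis of each $\mathcal W_j$ from these generators. If the intersection is non-zero, Cramer's rule gives a non-zero vector which is an integer combination of each of the $D$ bases, with coefficients of size at most $M^{O(C_1)}$. This vector is an $(M^{O(C_1)},V)$-obstruction for $h$, which is impossible for large $C$.

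Hence the annihilators $\mathfrak a_j\subseteq\fh$ of the spaces $\mathcal W_j$ together span $\fh$. It follows that $\fh_{(s)}$ has a basis $Z_1,\dots,Z_l$ whose members have the form
\[
Z_i=[A_1,\dots,A_s],\qquad A_t\in\mathfrak a_{j_t}.
\]
Give such a member the weight $J_i=j_1+\dots+j_s\geq1$. Declare $(\ell,\xi)$ and $(\ell',\xi')$ \emph{equivalent} if
\[
\ell^{J_i}\xi(Z_i)=\ell'^{J_i}\xi'(Z_i)\qquad(1\leq i\leq l).
\]

\emph{Inequivalent pairs do not correlate.} Put
\[
\Psi(n)=F_{\ell,\xi}(h(\ell n)\Lambda)\overline{F_{\ell',\xi'}(h(\ell'n)\Lambda)}.
\]
There are at most $M^{C_2}$ such sequences. We claim that $\sum_P\nu\Psi\ll V/M^{C_2+6}$ unless the two pairs are equivalent. By Lemma \ref{sieve}, this bound holds unless the sum of $\Psi$ over some progression in $[V]$ exceeds $V/M^{O(1)}$ in modulus. In that case Lemma \ref{vertical} applies on $H\times H$, with frequency $(\xi,-\xi')$ and with $(M^{C_3},V)$-obstructions, where $C_3$ does not depend on $C_1$.

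If $(\eta,\eta')$ is such an obstruction for $(h(\ell\,\cdot),h(\ell'\cdot))$, then $\ell^j\eta+\ell'^j\eta'\in\mathcal W_j$ for each $j$, provided that $C_1\geq C_3+D+1$. So $(\eta,\eta')$ annihilates each vector $(\ell^{j_t}A_t,\ell'^{j_t}A_t)$. The iterated bracket of these vectors is $(\ell^{J_i}Z_i,\ell'^{J_i}Z_i)$, and by Lemma \ref{vertical} the frequency $(\xi,-\xi')$ vanishes on it. This holds for every $i$, so the pairs are equivalent.

\emph{Every class has $O(\log M)$ members.} Within a class, $\ell$ determines $\xi$, so the primes $\ell$ are distinct. Since the frequencies are non-zero, there is $i$ for which the common value of $\ell^{J_i}\xi(Z_i)$ is non-zero. Choose members $(\ell_t,\xi_t)$, $1\leq t\leq k$, whose frequencies form a maximal linearly independent family. Then $k\leq l$. Let $\delta_0$ be a non-zero $k\times k$ minor of the integer vectors $\xi_1,\dots,\xi_k$, so that $|\delta_0|\leq M^{O(1)}$.

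Every other member $(\ell,\xi)$ satisfies $\delta_0\xi=\sum_tn_t\xi_t$ with $n_t\in\Z$. Evaluating at $Z_i$ gives
\[
\delta_0\,\ell^{-J_i}=\sum_{t\leq k}n_t\ell_t^{-J_i}.
\]
The right side has denominator prime to $\ell$, so $\ell\mid\delta_0$. The class thus has at most $l+\omega(|\delta_0|)\ll\log M$ members.

Finally, expand the square in the lemma. The terms from different classes contribute $O(V/M^6)$. By the Cauchy--Schwarz inequality within each class, the other terms contribute
\[
\ll\log M\sum_{n\in P}\nu(n)\sum_{\ell,\xi}|F_{\ell,\xi}(h(\ell n)\Lambda)|^2.
\]
Now apply \eqref{bessel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
We may assume that $\cL$ is non-empty. Split the given progressions into $O(M^6)$ progressions $P'$, each with diameter at most $X/M^4$ and with common difference at most $M^2$ and divisible by $q$. For $n\in P'\subseteq P$, by \eqref{slow}, $\alpha_{\ell,P}F_{w\ell n}$ equals a function $F_{\ell,P'}$ of mean zero up to $O(1/M)$. These errors contribute $O(V/\log V)$ in total.

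By (G2), Lemma \ref{freq} applies to $h(w\,\cdot)$. Summing its conclusion over $P'$ gives
\[
\sum_{P'}\sum_{p\in P'}\Bigl|\sum_{\ell\in\cL}F_{\ell,P'}(h(w\ell p)\Lambda)\Bigr|^2\ll\frac V{\log V}|\cL|\log M.
\]
The Cauchy--Schwarz inequality over the primes completes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

There is an absolute $c_0>0$ such that
\begin{equation}\label{primes}
\sum_{p\in P}\Bigl(\Phi(\rho\sqrt2p)-\int_0^1\Phi\Bigr)\ll x^{1-c_0}
\end{equation}
whenever $P\subseteq[x]$ is a progression, $\rho\neq0$ is a rational of height at most $x^{c_0}$, and $\Phi:\R/\Z\to\C$ has $\|\Phi\|_\lip\leq x^{c_0}$. This is trivial if the common difference exceeds $x^{2c_0}$. Otherwise, detect the congruence by additive characters, approximate $\Phi$ by a Fej\'er mean, and apply Vinogradov's estimate \cite[Theorem 13.6]{IK}, using $\|k\sqrt2\|\gg1/k$.

In each example we choose $y\leq(\log N)^{O(1)}$ and put $f(p^j)=1$ for $p\leq y$. We prescribe $f$ on certain large primes and let it vanish on all other prime powers. By Rankin's bound, only $O(N^{1-c'})$ integers up to $X$ have $P^+(n)\leq y$, and we may ignore them. The rest of the support consists of integers $up$ with $u\leq(\log N)^{O(1)}$. The asserted estimate in progressions then follows by applying \eqref{primes} for each $u$.

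(i) Put $y=\log K/(\log\log K)^3$, and let $\lambda$ be large in terms of $\kappa$. Let $\cU$ be the set of $u\leq y^\lambda$ with $P^+(u)\leq y$. Below, $o(1)$ refers to $K\to\infty$. By Mertens' theorem and \eqref{smooth},
\begin{equation}\label{mertens}
\sum_{u\in\cU}\frac1u=\bigl(e^{\gamma_0}+O(e^{-\lambda/2})+o(1)\bigr)\log\log K.
\end{equation}
We construct an almost dilation-invariant $F$ by Broder's min-wise hashing \cite{Bro}. Let $\cD$ be the set of divisors of $D_0=\prod_{p\leq y}p^J$, where $J=\lfloor\log^2y\rfloor$. Then $D_0=K^{o(1)}$. For $u\in\cU$,
\[
|\cD\cap u\cD|\geq(1-\Omega(u)/J)|\cD|=(1-o(1))|\cD|.
\]

Divide $\R/\Z$ into $D_0^3$ equal arcs. Order them uniformly at random and give them independent random signs. Let $F_0(x)$ be the sign of the first arc that meets $\{kx:k\in\cD\}$. The expectation of $F_0(x)F_0(x')$ is the probability that $x$ and $x'$ select the same arc.

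Outside a set of $x$ of measure $O(1/D_0)$, the points $kx$ with $k\in\cD\cup u\cD$ lie in distinct arcs. For such $x$, and $x'=ux$, the probability above is $|\cD\cap u\cD|/|\cD\cup u\cD|=1-o(1)$. For independent uniform $x$ and $x'$ it averages to $O(1/D_0)$. So some outcome satisfies
\begin{equation}\label{inv}
\int F_0=o(1),\qquad\sum_{u\in\cU}\frac1u\Bigl(1-\int_0^1F_0(x)F_0(ux)\,dx\Bigr)=o(\log y).
\end{equation}
The function $F_0$ has at most $D_0^5$ jumps. Average it over intervals of length $D_0^{-6}$, subtract the mean, and divide by $1+|\int F_0|$. The resulting $F$ still satisfies \eqref{inv}, and it has $|F|\leq1$, $\int F=0$ and $\|F\|_\lip\leq3D_0^6\leq K$.

Put $f(p)=F(\sqrt2p)$ for $p>N/y^\lambda$. Apply \eqref{primes} with $\Phi(x)=F(x)F(ux)$, together with the prime number theorem. This gives
\[
\sum_{n\leq N}f(n)F(\sqrt2n)=\frac N{\log N}\Bigl(\sum_{u\in\cU}\frac1u\int_0^1F(x)F(ux)\,dx+o(\log y)\Bigr).
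\]
The lower bound follows from \eqref{mertens} and \eqref{inv}. The support has size $O(N\log y/\log N)$. By Proposition \ref{leibman}, $F(\sqrt2n)$ also satisfies the hypothesis of Theorem \ref{constant}, with $\delta$ a negative power of $N$.

(ii) Take $y=W$. For $p>X/W$, define $u_p\in[W]$ by $u_pp\equiv b\pmod W$, and put $f(p)=e(-\sqrt2(u_pp-b)/W)$. If $n\in[N]$ and $p\mid Wn+b$, then $Wn+b=u_pp$, so $f(Wn+b)e(\sqrt2n)=1$. By the Siegel--Walfisz theorem, the number of such $n$ is
\[
\asymp\frac X{\phi(W)\log N}\sum_{\substack{u\leq W/2\\(u,W)=1}}\frac1u\asymp\frac{N\log W}{\log N}.
\]

(iii) Take $y=\lfloor\log N\rfloor$ and $\Phi(x)=\sum_{0<|k|<2y}(1-|k|/2y)e(kx)$. This is a Fej\'er kernel minus $1$, so $\int|\Phi|\leq2$. Put $f(p)=\Phi(\sqrt2p)$ for $p>N/y$. Applying \eqref{primes} to $|\Phi|$ gives \eqref{h2} with $r=1$. It also gives $\sum_{n\leq x}|f(n)|\leq x+O(x\log y/\log N)$ for $x\leq N$. Finally,
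\[
\sum_{n\leq N}f(n)e(\sqrt2n)=\frac N{\log N}\Bigl(\sum_{u\leq y}\frac1u\Bigl(1-\frac u{2y}\Bigr)+O(1)\Bigr)\sim\frac{N\log\log N}{\log N}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{auto}}

We apply Theorem \ref{moments} with $W=1$ and $b=c_f=0$, to $f=\lambda_\pi$, $\mu\lambda_\pi$ and $\lambda_{\pi\times\pi'}$ respectively.

\emph{The moment conditions.} For unitary cuspidal representations, Rankin--Selberg theory gives
\[
\sum_{n\leq x}\lambda_{\pi\times\tilde\pi}(n)\ll x,\qquad\sum_{p\leq x}\lambda_{\pi\times\tilde\pi}(p)\log p\ll x,\qquad|\lambda_{\pi\times\pi'}|^2\leq\lambda_{\pi\times\tilde\pi}\lambda_{\pi'\times\tilde\pi'};
\]
see \cite{JLW}, in particular Lemma 3.1 there. With $\pi'$ trivial, these give \eqref{h1} and \eqref{h2} in cases (i) and (ii), with $r=2$ and $B=0$.

In case (iii), put $a(n)=\lambda_{\pi'\times\tilde\pi'}(n)$. By \cite{GJ}, $L(s,\pi'\times\tilde\pi')$ is a product of at most four standard $L$-functions of unitary cuspidal representations. Hence $\sum_{p\leq x}a(p)^2\log p\ll x$. The exponent $7/64$ of Kim and Sarnak towards the Ramanujan conjecture (see \cite{BB}) gives $a(p^j)\ll(j+1)^3p^{7j/32}$, so $\sum_p\sum_{j\geq2}a(p^j)^2p^{-j}<\infty$. Therefore
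\[
\sum_{n\leq x}a(n)^2\leq x\prod_{p\leq x}\sum_{j\geq0}\frac{a(p^j)^2}{p^j}\ll x(\log2x)^{O(1)}.
\]
Since $|\lambda_{\pi\times\pi'}|^{4/3}\leq\lambda_{\pi\times\tilde\pi}+a^2$, both conditions hold with $r=4/3$. In all three cases it follows that $f(n)\ll n^{4/5}$.

\emph{Character sums.} Let $\chi$ now denote a Dirichlet character modulo $q$, induced by a primitive character $\chi^*$. In $\sum_{n\leq x}f(n)\chi(n)$, replace the sharp cutoff by a smooth one with transition interval of length $\eta x$. By H\"older's inequality this costs $O(x\eta^{1/4}(\log 2x)^{O(1)})$ for $1/x\leq\eta\leq1$.

In cases (i) and (iii), the Dirichlet series is $L(s,\pi\otimes\chi^*)$ or $L(s,\pi\times(\pi'\otimes\chi^*))$ with the Euler factors at $p\mid q$ removed. It is entire, and by convexity it is $O((q(2+|t|))^{O(1)})$ for $s=\sigma+it$ with $\sigma\geq1/2$. Moving the contour to $\sigma=1/2$ and taking for $\eta$ a small negative power of $x$, we obtain
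\begin{equation}\label{power}
\sum_{n\leq x}f(n)\chi(n)\ll q^{O(1)}x^{1-c}.
\end{equation}

In case (ii), the series is $J(s)/L(s,\pi\otimes\chi^*)$. The Euler factor of $J$ at $p\nmid q$ is
\[
1+\sum_{j\geq2}\bigl(\lambda_\pi(p^j)-\lambda_\pi(p)\lambda_\pi(p^{j-1})\bigr)\chi(p)^jp^{-js}.
\]
Let $\sigma\geq9/10$. The terms with $j\geq3$ are summable over $p$, because $\lambda_\pi(n)\ll n^{1/2}$. Those with $j=2$ are summable by the mean square bound and the Cauchy--Schwarz inequality. The factors at $p\mid q$ are each $O(1)$. So $J$ is holomorphic and $O(q)$ in this half-plane. By \cite[Theorem 1.1]{HT}, for every $\eps>0$ there is $c_\eps>0$ with
\[
|L(\sigma+it,\pi\otimes\chi^*)|\geq c_\eps(q(2+|t|))^{-\eps}\quad\text{for}\quad\sigma\geq1-c_\eps(q(2+|t|))^{-\eps}.
\]
Take for $\eta$ a large negative power of $\log x$, and move the contour into this region up to a height that is a larger power of $\log x$. With $\eps$ small, this gives, for every $A$,
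\begin{equation}\label{logs}
\sum_{n\leq x}f(n)\chi(n)\ll_Ax(\log x)^{-A}\qquad(q\leq(\log x)^A).
\end{equation}

\emph{Progressions.} Let $N^{1/2}\leq x\leq N$. In a sum of $f$ over $n\leq x$ in an arbitrary class modulo $q$, write $n=n_1n_2$ with $n_1\mid q^\infty$ and $(n_2,q)=1$. There are $O(qx^{3/4})$ terms with $n_1>x^{1/2}$, and H\"older's inequality disposes of them. For each smaller $n_1$, the variable $n_2$ runs over at most $q$ reduced classes, to which \eqref{power} or \eqref{logs} applies. Moreover $\sum_{n_1\mid q^\infty}|f(n_1)|/n_1\ll q$. Sums with $x<N^{1/2}$ are bounded directly by \eqref{h1}.

A progression in $[N]$ of length at least $N/H\geq2$ has common difference at most $2H$. We conclude that $\Delta(H)\ll H^{O(1)}N^{-c}$ in cases (i) and (iii). In case (ii), $\Delta((\log N)^A)\ll_A1/\log N$ for every $A$. Theorem \ref{auto} now follows from Theorem \ref{moments}. \qed

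\end{document}
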